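\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,textwidth=147mm,textheight=218mm,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage{titlesec}
\usepackage[hidelinks]{hyperref}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{.5em}{}[.]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Z}{\mathbb Z}
\title{Intermediate and exponential growth of groups\\ arising from irrational rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Kuang associated a periodic group $G_\theta$ with every irrational angle $\theta$ and asked whether it always has intermediate growth. We show that it does not. Let $q_n$ be the denominators of the convergents of $\theta$. The growth of $G_\theta$ is exponential if $\liminf 11^{-n/32}\log q_n>0$, and intermediate if $\liminf(2/3)^{n/32}\log q_n=0$. It is at most $\exp(CR^\alpha)$ for some $\alpha<1$ if and only if $\log q_n=O(n)$, and we bound the exponent from both sides. Exponential growth depends on the fragmentation and is not forced by the rotation: for every irrational angle, another fragmentation of the same dihedral action gives an infinite periodic group of growth at most $\exp(CR^{\alpha_0})$, where $\alpha_0<1$ is an absolute constant.
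\end{abstract}

\noindent\textbf{Keywords.} growth of groups; periodic groups; irrational rotations; fragmentations; continued fractions; permutation networks

\noindent\textbf{2020 Mathematics Subject Classification.} Primary 20F69, 37E10; Secondary 20F50, 37B10, 11K50.

\tableofcontents

\section{Introduction}
We estimate from above and from below the growth of the periodic groups that Kuang \cite{Kua} associated with irrational rotations. We show that some of them have exponential growth, and we determine exactly which of them satisfy a bound $\exp(CR^\alpha)$ with $\alpha<1$. We then change the construction so that such a bound holds for every irrational angle.

The first groups of intermediate growth are due to Grigorchuk \cite{Gri84}. Nekrashevych \cite{Nek18} placed them in the larger class of fragmentations of minimal actions of the infinite dihedral group. He proved subexponential growth for fragmentations with a suitable singular point and linearly repetitive orbital graphs. Bartholdi, Nekrashevych and Zheng \cite{BNZ22} improved his estimate to $\exp(CR^\alpha)$ by counting traverses of segments of these graphs.

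Kuang carried this method beyond linear repetitivity. Let $\theta\in(0,1)$ be irrational, let $q_n$ be the denominators of its convergents, and put $\Lambda_\theta=\limsup n^{-1}\log q_n$. The reflections $a(x)=-x$ and $b(x)=\theta-x$ act on the split circle $\mathcal X_\theta$, and a fragmentation of $a$ gives an infinite periodic group $G_\theta$ generated by five involutions (see Subsection~\ref{subsec:frag}). By \cite[Theorem~9.1]{Kua}, this group has intermediate growth if $\liminf(2/3)^{n/64}\log q_n=0$. If $\Lambda_\theta<\infty$, then the same theorem bounds the exponent
\[
 \alpha(\theta)=\limsup_{R\to\infty}\frac{\log\log\gamma_{G_\theta}(R)}{\log R}
\]
of its growth function by $64\Lambda_\theta/(64\Lambda_\theta+\log(3/2))$. It is asked in \cite[Subsection~9.4]{Kua} whether the growth is intermediate for all $\theta$. Our first theorem strengthens both estimates, gives converses to them, and answers the question in the negative.

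\begin{maintheorem}\label{main:growth}
Let $\theta\in(0,1)$ be irrational.
\begin{enumerate}
\item[\rm(1)] If $\liminf_{n\to\infty}(2/3)^{n/32}\log q_n=0$, then $G_\theta$ has intermediate growth.
\item[\rm(2)] If $\liminf_{n\to\infty}11^{-n/32}\log q_n>0$, then $G_\theta$ has exponential growth.
\item[\rm(3)] There exist $C>0$ and $\alpha<1$ with $\gamma_{G_\theta}(R)\leq\exp(CR^\alpha)$ for all $R$ if and only if $\Lambda_\theta<\infty$. In that case,
\[
 1-\frac{\log 11}{32\Lambda_\theta}\leq\alpha(\theta)\leq\frac{32\Lambda_\theta}{32\Lambda_\theta+\log(3/2)}.
\]
\end{enumerate}
\end{maintheorem}

For example, let the $n$-th partial quotient of $\theta$ be $\lceil\exp(\mu^n)\rceil$, where $\mu>1$. Then $\log q_n$ is comparable to $\mu^n$, so $\theta$ is not a Liouville number. The growth is intermediate for $\mu\leq1.012$ and exponential for $\mu\geq1.078$. The transition therefore takes place among doubly exponential denominators. We do not locate it exactly between the constants $3/2$ and $11$.

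\begin{corollary}\label{cor:metric}
For almost every $\theta$, we have $\exp(R^{0.936})\leq\gamma_{G_\theta}(R)\leq\exp(R^{0.99})$ for all large $R$. The set of angles for which $G_\theta$ has exponential growth has Hausdorff dimension between $0.481$ and $0.497$.
\end{corollary}

Periodic fragmentations of exponential growth were recently constructed by Zhang \cite{Zha26}, who deduces the growth from positive entropy of the orbital graphs. That mechanism is not available here: by \cite[Theorem~9.1]{Kua}, the generic orbital graphs of $G_\theta$ have only $O(r)$ types of balls of radius $r$.

Our second theorem removes every hypothesis on the angle. By Theorem~\ref{main:growth}, this requires a different fragmentation.

\begin{maintheorem}\label{main:uniform}
There is an absolute constant $\alpha_0<1$ with the following property. For every irrational $\theta\in(0,1)$, the dihedral action on $\mathcal X_\theta$ has a fragmentation giving an infinite periodic group $\widetilde G_\theta$, generated by five involutions, such that $\gamma_{\widetilde G_\theta}(R)\leq\exp(C_\theta R^{\alpha_0})$. In particular, $\widetilde G_\theta$ has intermediate growth.
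\end{maintheorem}

\subsection{Sketch of the method}
The group $G_\theta$ is defined by arcs of three colors at distances comparable to $1/Q_j$ from $1/2$, where $Q_j$ runs through every $32$nd denominator. As in \cite{BNZ22,Kua}, each level $j$ multiplies the number of traverses by at most $2/3$. Instead of counting portraits, we cut each trajectory into passages between marked vertices. One table of passages serves all trajectories, which replaces the term $(2/3)^jR^2/Q_j$ of \cite[Lemma~8.2]{Kua} by $(2/3)^jR$.

For the lower bounds, we call a set thin if its distances avoid the intervals $[8/Q_j,76/Q_j]$. A thin set never meets all three colors, so $G_\theta$ can rotate it at constant speed. A finite set can be made thin at one level by keeping an eleventh of its points. Two thin sets can also exchange the points on one side of a cut, and this gives the lower bound in part~(3).

To obtain exponential growth, we use each point many times. We pass the points through a permutation network in which the ends of a path determine the path, as in the butterfly network. The network is nested, and data are seldom moved at the outer, expensive levels. This is the organization used to compute the Fourier transform with a small fast memory \cite{HK81,AV88}. Roughly, moving a point at level $j$ costs $11^j$ letters, and the inner levels record about $\log Q_j$ bits per point between two such moves. The hypothesis of part~(2) makes the ratios summable.

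For Theorem~\ref{main:uniform}, we fill the long periodic segments created by a large partial quotient with the pattern of the orbital graphs of the Grigorchuk group. The traverses then contract at every scale.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} contains the definitions, and Section~\ref{sec:upper} the upper estimates. Thin sets are studied in Section~\ref{sec:thin} and the networks in Section~\ref{sec:network}. We prove Theorem~\ref{main:growth} and Corollary~\ref{cor:metric} in Section~\ref{sec:growth}. Theorem~\ref{main:uniform} is proved in Section~\ref{sec:uniform}, which uses only Sections~\ref{sec:prelim} and~\ref{sec:upper}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Growth of groups}
Groups act on the left, and $\gamma_G(R)$ is the number of elements of $G$ of length at most $R$. This function is submultiplicative, so $R^{-1}\log\gamma_G(R)$ has a limit. The growth is exponential if the limit is positive, and subexponential otherwise. An infinite finitely generated periodic group does not have polynomial growth \cite{Gro81}, so its growth is either intermediate or exponential. Positive constants $C,c$ may depend on $\theta$ and may change from line to line. Absolute constants do not depend on $\theta$.

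\subsection{Continued fractions}
Write $\theta=[0;c_1,c_2,\ldots]$, with convergents $p_n/q_n$, and put $\beta_n=|q_n\theta-p_n|$ and $\Gamma=\Z+\Z\theta$. The \emph{index} of $x=k\theta+k'\in\Gamma$ is $k$, and its \emph{height} is $h(x)=|k|$. We use the same terms modulo $1$. Thus, $h(\beta_n)=q_n$. The following facts are standard (see \cite{Khi64} and \cite[Lemma~5.1]{Kua}).
\begin{enumerate}
\item[(A1)] We have $1/(2q_{n+1})<\beta_n<1/q_{n+1}$ and $c_{n+1}q_n\leq q_{n+1}\leq(c_{n+1}+1)q_n$.
\item[(A2)] Any $q_n$ consecutive points of an orbit of the rotation are at mutual distances greater than $1/(2q_n)$, and they meet every arc of length greater than $3/q_n$.
\item[(A3)] We have $q_{n+6}\geq13q_n$, $q_{n+14}\geq610q_n$ and $q_{n+32}\geq10^6q_n$.
\end{enumerate}

\subsection{Colorings and fragmentations}\label{subsec:frag}
The split circle $\mathcal X_\theta$ is the Cantor set obtained by doubling the points of $\Gamma/\Z$ in $\mathbb R/\Z$. An arc with endpoints in $\Gamma/\Z$ is regarded as a clopen subset of it. The reflections $a$ and $b$ lift to $\mathcal X_\theta$ and generate a minimal action, in which $ba$ is the rotation by $\theta$. Their sets of fixed points are $\Fix(a)=\{1/2\}$ and $\Fix(b)=\{\theta/2,(1+\theta)/2\}$.

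Let $s$ be one of the reflections and $\bar s$ the other. A \emph{coloring} for $s$ is an $s$-invariant assignment of colors $0,1,2$ to a family of disjoint clopen arcs which avoid $\Fix(s)$ and accumulate only there. We write $\kappa(x)$ for the color of $x$, with $\kappa(x)=*$ outside these arcs. Let $U_i=\kappa^{-1}(i)$ and $U=U_0\cup U_1\cup U_2$. Let $f_i$ act as $s$ on $U\setminus U_i$, let $s'$ act as $s$ outside $U$, and let both fix all other points. Then $\{1,f_0,f_1,f_2\}$ is a Klein four-group commuting with $s'$, and
\begin{equation}\label{eq:missing}
 s'f_i=s\quad\text{outside }U_i.
\end{equation}
Put $G(\kappa)=\langle s',f_0,f_1,f_2,\bar s\rangle$. This group has the same orbits as $\langle a,b\rangle$, so it is infinite. By \cite[Theorem~1.1]{Nek18}, it is periodic if there is a point of $\Fix(s)$ at which the interior of the fixed set of each element of $\langle s',f_0,f_1,f_2\rangle$ accumulates. Each such element is trivial on some $U_i$. Hence, $G(\kappa)$ is periodic whenever all three colors accumulate at one fixed point.

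Let $\zeta\in\Fix(s)$ and $Q=q_n>200$. For $i=0,1,2,3$, take the least $k\in[0,Q)$ such that $k\theta\equiv\zeta+t_i$ with $10+12i\leq Qt_i\leq14+12i$. It exists by (A2). The \emph{standard pieces} for $(\zeta,Q)$ are the three sets
\[
 \{\zeta+t:\ t_i\leq|t|\leq t_{i+1}\},\qquad i=0,1,2,
\]
of which the $i$-th has color $i$. Their arcs have lengths between $8/Q$ and $16/Q$, and endpoints of height at most $Q$.

Let $n_1$ be the least index with $q_{n_1}>200$, and put $Q_j=q_{n_1+32(j-1)}$. The group $G_\theta$ of \cite[Section~5]{Kua} is $G(\kappa)$, where $s=a$ and $\kappa$ consists of the standard pieces for $(1/2,Q_j)$, $j\geq1$. We call $j$ the \emph{level} of these pieces.

\subsection{Traverses}
Fix a point $x_0$ with $2x_0\notin\Gamma$. Its orbit is dense, so $G(\kappa)$ acts faithfully on it. Apart from loops, its orbital graph is a line in which $s$-edges and $\bar s$-edges alternate. We call it \emph{the line} and fix an orientation of it. For any vertex $x$, the successive $s$-edges contain the points $x+k\theta$, $k\in\Z$, and are labeled by the colors $\kappa(x+k\theta)$. The length of a segment is its number of edges.

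Let $w$ be a word in the generators; time $k$ is the moment when $k$ of its letters have been applied. Following \cite{BNZ22}, a \emph{traverse} of a directed segment $Z$ is a pair of times $k<k'$ such that the trajectory which is at the entrance of $Z$ at time $k$ is at the exit at time $k'$ and at interior vertices in between. Either time determines the other. The number $T(Z,w)$ of traverses depends only on $w$ and the labels of $Z$. If $Z$ is a subsegment of $Z'$ with the same direction, then
\begin{equation}\label{eq:subsegment}
 T(Z',w)\leq T(Z,w).
\end{equation}
Indeed, every traverse of $Z'$ contains a traverse of $Z$, from which it is recovered by following the trajectory backward and forward. Let $T(L,R)$ be the maximum of $T(Z,w)$ over segments of length at least $L$ and words of length at most $R$. We have $T(L,R)\leq R$.

\section{Contraction of traverses and counting of trajectories}\label{sec:upper}
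In this section, $\kappa$ is any coloring and $G=G(\kappa)$.

\subsection{Contraction}
The first lemma is the counting argument of \cite[proof of Theorem~3.1]{BNZ22} and \cite[Lemma~7.2]{Kua}, stated without reference to a fixed point. Write $Ze_iZ^{-1}$ for the segment formed by $Z$, an $s$-edge of color $i$, and the mirror image of $Z$.

\begin{lemma}\label{lem:contraction}
Suppose that every segment of length $L'$ contains copies of $Ze_iZ^{-1}$ for $i=0,1,2$, where $Z$ has length at least $L$ and may depend on the segment but not on $i$. Then $T(L',R)\leq\frac23T(L,R)$.
\end{lemma}
\begin{proof}
Fold $Ze_iZ^{-1}$ onto $Z$, and let $s',f_0,f_1,f_2$ fix the exit $v$ of $Z$. A traverse starting at time $k$ becomes a path which leaves the entrance, visits $v$, and ends on its first return to the entrance. Thus, a traverse of $Z$ starts at time $k$. The folded path depends on $k$ but not on $i$. Let $u$ be the product of the letters $f_0,f_1,f_2$ that it applies at $v$. The original traverse crosses $e_i$ an odd number of times, so $u$ is nontrivial on $U_i$. For a given $u$, this happens for at most two colors. Hence, $\sum_iT(Ze_iZ^{-1},w)\leq2T(Z,w)$, and \eqref{eq:subsegment} gives the assertion.
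\end{proof}

\subsection{Tables of passages}
An \emph{$(L,N)$-marking} is a set of vertices of the line with two properties. It meets every segment of length $L$, and the balls of radius $3L$ about its vertices belong to at most $N$ isomorphism classes. Isomorphisms are required to preserve the labels, the marked vertices and the orientation.

\begin{proposition}\label{prop:table}
If there is an $(L,N)$-marking, then, for $R\geq1$,
\[
 \log\gamma_G(R)\leq C_N\bigl(L+T(L,R)\bigr)\log(L+R),
\]
where $C_N$ depends only on $N$.
\end{proposition}
\begin{proof}
The \emph{type} of a vertex is the class of its ball of radius $2L$. There are at most $N$ types of marked vertices and at most $(2L+1)N$ types in all.

Fix a word $w$ of length at most $R$. Starting from a vertex $v$ at time $k$, follow the trajectory until it first reaches a marked vertex at distance at least $L$ from $v$, or until the word ends. This \emph{passage} stays within distance $2L$ of $v$. Its outcome, by which we mean its final time and its signed displacement, is therefore determined by $k$ and the type of $v$.

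Call a pair consisting of a type and a time $k$ \emph{relevant} in two cases: if $k=0$, or if the center is marked and a traverse of one of the two segments of length $L$ with exit at the center ends at time $k$. There are at most $(2L+1)N+2NT(L,R)$ relevant pairs. A passage that stops before the end of the word is visiting its last vertex for the first time and started at distance at least $L$ from it. It has thus just completed such a traverse, and the next passage starts from a relevant pair.

Consequently, the length of $w$ and the table of relevant pairs with their outcomes determine the action of $w$ on the line, and hence its value in $G$. Each entry of the table takes at most $(2L+1)(4L+1)N(R+1)^2$ values. Counting the tables proves the bound.
\end{proof}

The next lemma is a variant of \cite[Lemma~8.1]{Kua}.

\begin{lemma}\label{lem:types}
Let $Q=q_n$, and mark the vertices in an $s$-invariant finite union of arcs. Suppose that every endpoint of a marked or colored arc has height at most $2Q$ or lies within $1/Q$ of $\Fix(s)$. Let $I$ be an arc of length at most $16/Q$. Then the number of classes of balls of radius $12Q$ with center in $I$ is bounded by an absolute constant.
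\end{lemma}
\begin{proof}
Up to orientation, the ball about $x$ is determined by the colors and marks of $x+k\theta$ for $|k|\leq7Q$. By (A2), there are boundedly many such $k$ for which $I+k\theta$ comes within $1/Q$ of $\Fix(s)$. Each of them contributes a factor of at most $8$. Also by (A2), the points of height at most $9Q$ cut $I$ into boundedly many arcs. On each of these arcs, the color and mark of $x+k\theta$ are constant for all the other $k$.
\end{proof}

\subsection{Standard pieces}
We verify the hypotheses above by the separation argument of \cite[Lemma~7.1]{Kua}.

\begin{lemma}\label{lem:standard}
Let $q=q_n$ and $Q=q_{n'}>200$, where $n'\geq n+20$. Suppose that $\kappa$ includes the standard pieces for $(\zeta,Q)$, and that every other colored arc has endpoints of height at most $2q$ or lies within $1/Q$ of $\Fix(s)$. Then $T(4Q,R)\leq\frac23T(4q,R)$, and there is a $(4Q,N)$-marking with $N$ absolute.
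\end{lemma}
\begin{proof}
Let $y=\zeta+k\theta$ with $0<|k|\leq2q$. Let $y'$ be a point of height at most $2q$ or a point of $\Fix(s)$. Then $y\neq y'$, and $2(y-y')$ has height at most $8q+1<q_{n+6}$. By (A2) and (A3), the distance from $y$ to $y'$ exceeds $1/(4q_{n+6})>100/Q$. Thus, $\kappa$ is constant within $50/Q$ of $y$. By $s$-invariance,
\[
 \kappa(\zeta+t\pm k\theta)=\kappa(\zeta+k\theta)\qquad(|t|\leq50/Q,\quad1\leq k\leq2q).
\]
Every $s$-edge in the standard piece of color $i$ is therefore the center of a copy of $Ze_iZ^{-1}$, for one fixed $Z$ of length $4q$. A segment of length $4Q$ has $2Q$ edges of type $s$, and the middle $Q$ of them meet all three pieces by (A2). Lemma~\ref{lem:contraction} gives the inequality. For the marking, take the vertices in the piece of color $0$ and apply Lemma~\ref{lem:types} to its two arcs.
\end{proof}

For $G_\theta$, the lemma applies with $q=Q_{j-1}$ and $Q=Q_j$. Hence, $T(4Q_j,R)\leq(2/3)^{j-1}R$, and Proposition~\ref{prop:table} gives
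\begin{equation}\label{eq:upper}
 \log\gamma_{G_\theta}(R)\leq C\bigl(Q_j+(2/3)^jR\bigr)\log(Q_j+R)\qquad(j\geq2,\ R\geq1).
\end{equation}

\section{Moving thin sets}\label{sec:thin}
In this section and the next, the group is $G_\theta$. We follow only points outside $\Gamma/\Z$, so we may work on the ordinary circle.

\subsection{Rigid rotations}
A set is \emph{thin} if no distance between two of its points belongs to $\bigcup_j[8/Q_j,76/Q_j]$.

\begin{lemma}\label{lem:rigid}
For every thin set $E$ and every $t\in\Gamma$, some element of $G_\theta$ of length at most $3h(t)$ agrees on $E$ with the translation by $t$.
\end{lemma}
\begin{proof}
At level $j$, the distances from $1/2$ of the points of colors $0$ and $2$ belong to $[10/Q_j,26/Q_j]$ and $[34/Q_j,50/Q_j]$, respectively. Also, $Q_{j+1}\geq10^6Q_j$. The distance between a point of $U_0$ and a point of $U_2$ thus belongs to $[8/Q_j,76/Q_j]$, where $j$ is the smaller of their levels. A thin set therefore misses $U_0$ or $U_2$. By \eqref{eq:missing}, either $a'f_0$ or $a'f_2$ agrees with $a$ on it. The reflections preserve thinness, so we can make this replacement at each occurrence of $a$ in a power of $ba$.
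\end{proof}

Put $\rho=7.7/84=11/120$, so that $11\rho=121/120>1$.

\begin{lemma}\label{lem:selection}
Let $R$ be a positive integer, $0<\delta<1/2$, and $\mathcal J$ a finite set of levels. There is $Y\subset\Gamma\cap[0,\delta]$ with $0\in Y$ and $|Y|\geq\rho^{|\mathcal J|}\delta R$ such that the differences of points of $Y$ have height less than $R$ and avoid $(7.7/Q_j,76.3/Q_j)$ for all $j\in\mathcal J$.
\end{lemma}
\begin{proof}
By averaging, some arc of length $\delta$ contains at least $\delta R$ of the points $k\theta$, $0\leq k<R$. Lift this arc to $\mathbb R$. For each $j\in\mathcal J$ in turn, intersect the current set with a translate of $Q_j^{-1}([0,7.7]+84\Z)$. By averaging again, the translate can be chosen to retain a proportion at least $\rho$. Finally, subtract the least remaining point.
\end{proof}

\subsection{Two tracks}
Put $Q=Q_2$ and $\epsilon=1/(100Q)$, and fix $\xi\in\Gamma\cap(1/Q,2/Q)$. Let $p=1/2+\tau$ be the right outer endpoint of the piece of color $2$ at level $2$. Thus, $p\in\Gamma$ and $46/Q\leq\tau\leq50/Q$. For $|x|<8/Q$,
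\begin{equation}\label{eq:switch}
 f_0\text{ exchanges $p+x$ and $a(p+x)$ if $x<0$, and fixes both if $x>0$.}
\end{equation}

A \emph{configuration} is a pair $(A,B)$ of finite thin subsets of $[-4\epsilon,4\epsilon]\setminus\Gamma$, called its \emph{tracks}. We place it on the circle as $(p+A)\cup(p-2\xi+B)$. The \emph{cost} of a bijection between two configurations is the least length of an element of $G_\theta$ inducing it on the placed points.

\begin{lemma}\label{lem:tracks}
The following operations have the stated costs whenever their result is a configuration.
\begin{enumerate}
\item[\rm(i)] Translating both tracks by $t\in\Gamma$ costs at most $3h(t)$.
\item[\rm(ii)] Translating the second track alone by $t\in2\Gamma$ costs at most $C+3h(t)$.
\item[\rm(iii)] Moving every negative point to the other track costs at most $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Within this proof, we allow tracks in $[-10\epsilon,10\epsilon]$. We also use the \emph{mirror placement} $(p+A)\cup a(p+B)$. The distances between the two tracks belong to $(1/Q,5/Q)$ in the original placement and to $(91/Q,101/Q)$ in the mirror placement. Both placements are therefore thin, and Lemma~\ref{lem:rigid} gives (i).

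To pass from the original placement to the mirror placement, translate by $\xi$, apply $f_0$, and translate by $-\xi$. Indeed, by \eqref{eq:switch}, $f_0$ fixes $p+\xi+A$ and sends $p-\xi+B$ to $a(p+B)+\xi$. This takes at most $6h(\xi)+1$ letters, as does the inverse operation.

In the mirror placement, $f_0$ performs (iii), and translation by $-t/2$ changes $(A,B)$ to $(A-t/2,B+t/2)$. Preceding the latter operation by (i) with $t/2$ gives (ii).
\end{proof}

\subsection{Elementary moves}
Fix a finite thin set $E\subset[-\epsilon,\epsilon]\setminus\Gamma$. The constants below do not depend on $E$. An \emph{origin} is a point $z\in\Gamma\cap[-\epsilon,\epsilon]$. For $D\subseteq E$ and an injection $\phi:D\to E$, let $|\phi|_z$ be the least length of an element $g$ such that
\[
 g(p+x-z)=p+\phi(x)-z\qquad(x\in D).
\]
Restriction of $\phi$ does not increase this cost. By Lemma~\ref{lem:rigid}, if $z_0=z_{k+1}=z$, then
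\begin{equation}\label{eq:travel}
 |\phi_k\circ\cdots\circ\phi_1|_z\leq\sum_{i=1}^k|\phi_i|_{z_i}+3\sum_{i=0}^kh(z_{i+1}-z_i).
\end{equation}

Let $L\geq1$. We call $D'\subseteq D$ \emph{$(z,L)$-visible} in $D$ if there is a set of \emph{cuts} $y\in\Gamma\cap[-3\epsilon,3\epsilon]$, with $h(y-z)\leq L$, such that $D'$ consists of the points of $D$ having an odd number of cuts to their right. An example is the intersection of $D$ with a union of disjoint closed intervals whose endpoints are such cuts.

\begin{lemma}\label{lem:move}
Let $D'$ be $(z,L)$-visible in $D$.
\begin{enumerate}
\item[\rm(i)] In the configuration $(D-z,\varnothing)$, moving the points of $D'-z$ to the second track costs at most $CL$.
\item[\rm(ii)] Let an injection $\phi:D\to E$ translate $D'$ by $t\in2\Gamma$ and fix the other points. If $\phi(D')$ is $(z,L)$-visible in $\phi(D)$, then $|\phi|_z\leq C(L+h(t))$.
\end{enumerate}
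\end{lemma}
\begin{proof}
Distinct cuts have distinct indices, so there are at most $2L+1$ of them. Visit them in the order of their indices. At a cut $y$, translate both tracks so that each $x\in D$ has coordinate $x-y$, and apply Lemma~\ref{lem:tracks}(iii). At the end, return to the coordinates $x-z$. Each track is always contained in a translate of $E$, so it is thin. The heights of the translations add up to at most $4L$, and a point changes track once for each cut to its right. This proves (i). For (ii), apply (i), then Lemma~\ref{lem:tracks}(ii), and then the inverse of (i) for $\phi(D')\subseteq\phi(D)$.
\end{proof}

We call a map as in (ii) an \emph{elementary move}. Part (i) imitates, on a thin set, the lamplighter subgroups of topological full groups found by Matui \cite{Mat13}. It already gives a lower bound for every angle.

\begin{proposition}\label{prop:lower}
If $1\leq R\leq Q_j$, then $\log\gamma_{G_\theta}(R)\geq c\,11^{-j}R$.
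\end{proposition}
\begin{proof}
Take $Y$ from Lemma~\ref{lem:selection} with $\delta=\epsilon$ and $\mathcal J=\{1,\ldots,j\}$. By (A2), its distances exceed $1/(2Q_j)>76/Q_{j+1}$, so $Y$ is thin. Let $E=Y-\omega$, where $\omega\notin\Gamma$ is positive and smaller than $\epsilon$ and than all these distances. The points of $E$ and $Y$ alternate. Hence, every subset of $E$ is $(0,R)$-visible, with cuts in $Y$. Lemma~\ref{lem:move}(i) gives $2^{|Y|}$ distinct elements of length at most $CR$. The assertion follows by submultiplicativity.
\end{proof}

\section{Nested permutation networks}\label{sec:network}
Let $\nu_0<\nu_1<\cdots$ be indices such that $c_{\nu_l+1}\geq10^{10}$ for all $l$ and $q_{\nu_0}\geq1/\epsilon$. Put
\[
 u_l=q_{\nu_l},\qquad H_l=q_{\nu_l+1},\qquad\delta_l=\beta_{\nu_l},\qquad m_l=2\lfloor10^{-5}H_l/u_l\rfloor,
\]
and, for $l\geq1$,
\[
 k_l=\max\left\{1,\left\lfloor\frac{\log m_l}{\log(2H_{l-1})}\right\rfloor\right\}.
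\]
Thus, $H_{l-1}\leq u_l\leq10^{-10}H_l$, $1/(2H_l)<\delta_l<1/H_l$, and $h(\delta_l)=u_l$. This section proves the following criterion.

\begin{proposition}\label{prop:criterion}
If
\begin{equation}\label{eq:series}
 \sum_{l\geq1}\frac{10^{7l}\rho^{-\nu_l/32}}{k_1\cdots k_{l-1}}<\infty,
\end{equation}
then $G_\theta$ has exponential growth.
\end{proposition}

\subsection{A thin set with digits}
Put $Y_0=\{0\}$. For $l\geq1$, take $Y_l$ from Lemma~\ref{lem:selection} with $R=u_l$, $\delta=\delta_{l-1}/20$, and the set of levels $\mathcal J_l=\{j:H_{l-1}<Q_j\leq u_l\}$. By (A2), the points of $Y_l$ are more than $1/(2u_l)$ apart. Define
\begin{align*}
 K_l&=\{y+200d\delta_l:\ y\in Y_l,\ d\in\Z,\ 0\leq d<4m_l\},\\
 V_l&=\{y+200d\delta_l\in K_l:\ 5m_l/2\leq d<3m_l\}.
\end{align*}
We have $800m_l\delta_l<0.016/u_l$. It follows that the points of $K_l$ are at least $200\delta_l$ apart, and that $K_l\subset[0,\delta_{l-1}/10]$ for $l\geq1$. Their heights are at most $u_l+800m_lu_l\leq H_l/2$. For $l\geq1$, we have
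\[
 \frac{\rho^{|\mathcal J_l|}u_l}{40H_{l-1}}\leq|Y_l|\leq\frac{2u_l}{H_{l-1}}
\]
by Lemma~\ref{lem:selection} and the separation of $Y_l$. Therefore,
\begin{equation}\label{eq:columns}
 10^{-7}\rho^{|\mathcal J_l|}H_l/H_{l-1}\leq|V_l|\leq H_l/H_{l-1}.
\end{equation}

Fix a last stage $l_*$ and a number $\omega\in(0,\delta_{l_*}/100)\setminus\Gamma$. No constant will depend on these choices. Put
\[
 E_l=K_0+\cdots+K_l,\qquad E=E_{l_*}+\omega\subset(0,\epsilon).
\]
For $l\leq l_*$, we have
\begin{equation}\label{eq:tail}
 K_{l+1}+\cdots+K_{l_*}+\omega\subset(0,\delta_l/8).
\end{equation}
Thus, each point of $E$ has unique \emph{digits} $v_l=y_l+200d_l\delta_l\in K_l$. The points of $E_l$ are at least $199\delta_l$ apart, so $|E_l|\leq H_l$. Their heights are at most $H_l$.

\begin{lemma}
The set $E$ is thin.
\end{lemma}
\begin{proof}
Let two points of $E$ at distance $\Delta$ first differ in digit $l$. Then $\Delta\geq199\delta_l>76/H_l$, which deals with the levels with $Q_j\geq H_l$. All other levels have $Q_j\leq u_l$. If the two points have the same $y_l$, then $\Delta<1/u_l\leq1/Q_j$. Otherwise, $l\geq1$ and $\Delta<\delta_{l-1}<1/H_{l-1}$, which deals with $Q_j\leq H_{l-1}$. It remains to consider $j\in\mathcal J_l$. Here, $\Delta$ is within $0.02/u_l\leq0.02/Q_j$ of a distance in $Y_l$, and so it avoids $[8/Q_j,76/Q_j]$.
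\end{proof}

\begin{lemma}\label{lem:visible}
Let $z\in\Gamma$ and $|z|\leq\delta_l/2$.
\begin{enumerate}
\item[\rm(i)] A subset of $E$ defined by a condition on $v_0,\ldots,v_l$ is $(z,2H_l)$-visible.
\item[\rm(ii)] Let $l\geq1$, $v\in K_l$ and $z_v=z+v-\delta_l$. Then $|z_v|\leq\delta_{l-1}/2$. A subset of $E$ defined by a condition on $v_0,\ldots,v_{l-1}$ together with the inequality $v_l\geq v$ is $(z_v,2H_{l-1})$-visible.
\end{enumerate}
\end{lemma}
\begin{proof}
For $x\in E_l$, the interval $[x+z-\delta_l,x+z+\delta_l]$ contains exactly the points of $E$ with $v_0+\cdots+v_l=x$, by \eqref{eq:tail} and the separation of $E_l$. This gives (i). In (ii), we have $|z_v|\leq\delta_{l-1}/10+3\delta_l/2\leq\delta_{l-1}/2$ and $\delta_l/2\leq v-z_v\leq3\delta_l/2$. Hence, for $x\in E_{l-1}$, the interval $[x+z_v,x+z_v+\delta_{l-1}]$ contains exactly the points with $v_0+\cdots+v_{l-1}=x$ and $v_l\geq v$. The bounds on the heights follow from $h(\delta_i)\leq H_i$ and the bound on the heights in $E_i$.
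\end{proof}

\subsection{The recursion}
Write $d_l=\sigma_lm_l+r_l$, where $0\leq r_l<m_l$ and $\sigma_l\in\{0,1,2,3\}$. The \emph{$l$-address} of a point is $(y_i,r_i)_{0\leq i\leq l}$. Let $S_l$ be the set of $l$-addresses, and put
\[
 D_l=\{x\in E:\ \sigma_0=\cdots=\sigma_{l-1}=0,\ \sigma_l\leq2\}.
\]
A permutation $\pi$ of $S_l$ defines a permutation $\widehat\pi$ of $D_l$. It fixes the points with $\sigma_l\leq1$. On the points with $\sigma_l=2$, it applies $\pi$ to the $l$-address and preserves all $\sigma_i$ and all digits beyond the $l$-th. The values $\sigma_l=0,1$ will hold points that wait while others are permuted.

For a sufficiently large integer $C_0$, define $W_0=1$, $R_0=C_0H_0$, and
\begin{equation}\label{eq:recursion}
 W_l=k_l|V_l|W_{l-1},\qquad R_l=k_l\bigl(|V_l|R_{l-1}+C_0H_l\bigr).
\end{equation}

\begin{lemma}\label{lem:network}
For each $l\leq l_*$, there is a set $\mathcal F_l$ of $2^{W_l}$ permutations of $S_l$ such that $|\widehat\pi|_z\leq R_l$ for all $\pi\in\mathcal F_l$ and all $z\in\Gamma$ with $|z|\leq\delta_l/2$.
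\end{lemma}
\begin{proof}
Let $\mathcal F_0$ consist of the identity and the cyclic shift of $r_0$. To realize the shift, add $1$ to $d_0$ where $\sigma_0=2$, and then subtract $m_0$ where $d_0=3m_0$. By Lemmas~\ref{lem:move} and~\ref{lem:visible}(i), these two elementary moves cost $O(H_0)$.

Let $l\geq1$, and put $m=m_l$ and $N=|S_{l-1}|\leq H_{l-1}$. Number the elements of $S_{l-1}$ by $0,\ldots,N-1$. The \emph{row} of a point is the number $i$ of its $(l-1)$-address, and its \emph{column} is $v_l$.

\smallskip\noindent\emph{One pass.}
Choose an integer $\lambda\geq0$ with $\lambda N^2\leq m/2$, and a permutation $\pi_v\in\mathcal F_{l-1}$ for each $v\in V_l$. The corresponding \emph{pass of slope $\lambda$} applies the following steps to $D_l$.
\begin{enumerate}
\item In each row $i$, add $\lambda i$ to $d_l$.
\item In the columns belonging to $V_l$, change $\sigma_{l-1}$ from $0$ to $1$.
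\item Take the elements $v\in V_l$ in the order of their indices. For each $v$, change $\sigma_{l-1}$ from $1$ to $2$ at the points with $v_l\geq v$, apply $\widehat\pi_v$, and change $\sigma_{l-1}$ back from $2$ to $1$.
\item Undo step 2, and then undo step 1.
\end{enumerate}
Since $\lambda i\leq m/2$, step 1 keeps $d_l<4m$, so all points remain in $E$. After this step, every column in $V_l$ contains all $N$ rows, for each value of the later digits. All its points come from points with $\sigma_l=2$. Whenever $\widehat\pi_v$ is applied, the current set is therefore a $\widehat\pi_v$-invariant subset of $D_{l-1}$.

It follows that step 3 permutes the rows of each column $v\in V_l$ by a permutation $\Pi_v$. This is the product of the $\pi_{v'}$ with $v'\leq v$, in the order of application. The pass fixes the points with $\sigma_l\leq1$ and does not depend on the later digits. Thus, it equals $\widehat\pi$ for a permutation $\pi$ of $S_l$. For a fixed slope, $\pi$ determines all $\Pi_v$. The product $\Pi_v$ has one factor $\pi_v$, and its other factors have $v'<v$. By induction on $v$, the pass determines all $\pi_v$.

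\smallskip\noindent\emph{Cost of a pass.}
We use Lemma~\ref{lem:move}(ii); all translations involved belong to $2\Gamma$. Step 1 is trivial for $\lambda=0$. Otherwise, it consists of $N$ elementary moves, and each row is $(z,2H_{l-1})$-visible by Lemma~\ref{lem:visible}(i). Its cost is at most
\[
 CN(H_{l-1}+\lambda Nu_l)\leq Cmu_l\leq CH_l.
\]
Changing $\sigma_{l-1}$ by one is a translation of height $200m_{l-1}u_{l-1}\leq H_{l-1}$. Hence, step 2 costs $O(H_l)$, by Lemma~\ref{lem:visible}(i). Step 4 also costs $O(H_l)$.

In step 3, perform the three operations for $v$ with the origin $z_v$. By Lemma~\ref{lem:visible}(ii) and the induction hypothesis, they cost at most $R_{l-1}+CH_{l-1}$. The indices of $z_v-z$ increase and lie in $[-H_l,H_l]$, so the changes of origin in \eqref{eq:travel} cost at most $12H_l$ in total. Since $|V_l|H_{l-1}\leq H_l$ by \eqref{eq:columns}, the whole pass costs at most $|V_l|R_{l-1}+C_0H_l$. Here, $C_0$ depends only on the constant in Lemma~\ref{lem:move}.

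\smallskip\noindent\emph{Composition of passes.}
Put $k=k_l$, $\lambda_0=0$, and $\lambda_t=(2N)^{t-1}$ for $1\leq t<k$. If $k\geq2$, then $(2N)^k\leq m$, so all these slopes are allowed. Let $\mathcal F_l$ consist of the compositions of $k$ passes with slopes $\lambda_0,\ldots,\lambda_{k-1}$, in this order. Each composition costs at most $R_l$.

Suppose that a point lies successively in the rows $i_0,\ldots,i_k$. The total change of its coordinate $d_l$ is
\[
 \sum_{t=1}^{k-1}(2N)^{t-1}(i_t-i_{t+1}).
\]
Since $|i_t-i_{t+1}|<N$, this sum determines each of its coefficients, by successive reduction modulo $2N$. The initial and final positions of the point also give $i_0$ and $i_k$. They therefore determine all its rows, and hence all its intermediate positions. Thus, the composition determines every pass, and each pass determines its permutations $\pi_v$. We conclude that $|\mathcal F_l|=|\mathcal F_{l-1}|^{k|V_l|}=2^{W_l}$.
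\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Taking $l_*=l$ and $z=0$ in Lemma~\ref{lem:network} gives $\gamma_{G_\theta}(R_l)\geq2^{W_l}$ for every $l$. By \eqref{eq:recursion},
\[
 \frac{R_l}{W_l}-\frac{R_{l-1}}{W_{l-1}}=\frac{C_0H_l}{|V_1|\cdots|V_l|\,k_1\cdots k_{l-1}}.
\]
The sets $\mathcal J_1,\ldots,\mathcal J_l$ are disjoint and have at most $\nu_l/32+1$ elements in total. By \eqref{eq:columns}, the right-hand side is at most a constant times the $l$-th term of \eqref{eq:series}. Hence, $R_l/W_l$ is bounded. Since $R_l\to\infty$, the limit of $R^{-1}\log\gamma_{G_\theta}(R)$ is positive.
\end{proof}

\section{Growth of the groups}\label{sec:growth}
We prove the three parts of Theorem~\ref{main:growth} in turn.

\subsection{Intermediate growth}
For $R=\lceil(3/2)^jQ_j\rceil$, inequality \eqref{eq:upper} gives
\[
 R^{-1}\log\gamma_{G_\theta}(R)\leq C(2/3)^j(\log Q_j+j).
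\]
If $Q_j\leq q_n<Q_{j+1}$, then $n=32j+O(1)$. Under the hypothesis of part~(1), the right-hand side therefore tends to zero along a subsequence. The group has subexponential growth, and it is infinite and periodic. This proves part~(1).

\subsection{Exponential growth}
Suppose that $\log q_n\geq c\,11^{n/32}$ for all large $n$. Fix an integer $\ell$ so large that
\begin{equation}\label{eq:block}
 (12\cdot10^7\ell)^{1/\ell}<(11\rho)^{1/32}.
\end{equation}
Divide the nonnegative integers into consecutive blocks of length $\ell$. In each block, choose an index $n$ with the largest $c_{n+1}$, and keep it if $c_{n+1}\geq10^{10}$ and $q_n\geq1/\epsilon$. The partial quotients are unbounded, so we keep infinitely many indices $\nu_0<\nu_1<\cdots$. They satisfy $l\leq\nu_l/\ell$. We use the notation of Section~\ref{sec:network} and put $\Sigma_l=\sum_{i\leq l}\log m_i$.

We have $m_i\geq10^{-5}c_{\nu_i+1}\geq c_{\nu_i+1}^{1/2}$. Thus, $\log(c_{n+1}+1)\leq3\log m_i$ throughout the block of $\nu_i$. In the blocks where no index is kept, the partial quotients are bounded. By (A1),
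\[
 \log q_n\leq3\ell\Sigma_l+O(n)
\]
whenever $n$ is at most the first element of the block of $\nu_{l+1}$. Apply this to $n=\nu_l+1$ and to $n=\nu_{l+1}-\ell$, and use $n=o(\log q_n)$. For all large $l$, we obtain
\begin{equation}\label{eq:sigma}
 \log(2H_l)\leq4\ell\Sigma_l,\qquad\Sigma_l\geq c\,11^{\nu_{l+1}/32}.
\end{equation}
Since $\max\{1,\lfloor x\rfloor\}\geq(1+x)/3$ for $x\geq0$, the first inequality gives
\[
 k_l\geq\frac13\left(1+\frac{\log m_l}{4\ell\Sigma_{l-1}}\right)\geq\frac{\Sigma_l}{12\ell\,\Sigma_{l-1}}
\]
for large $l$. Multiplying these inequalities and using the second part of \eqref{eq:sigma}, we get $k_1\cdots k_{l-1}\geq c(12\ell)^{-l}11^{\nu_l/32}$. The $l$-th term of \eqref{eq:series} is thus at most
\[
 C(12\cdot10^7\ell)^{\nu_l/\ell}(11\rho)^{-\nu_l/32}.
\]
The series converges by \eqref{eq:block}, and Proposition~\ref{prop:criterion} proves part~(2).

\subsection{The growth exponent}
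Since the denominators increase, $\limsup j^{-1}\log Q_j=32\Lambda_\theta$. Proposition~\ref{prop:lower} with $R=Q_j$ gives
\[
 \alpha(\theta)\geq\limsup_{j\to\infty}\left(1-\frac{j\log11}{\log Q_j}\right).
\]
This is the required lower bound if $\Lambda_\theta<\infty$, and it gives $\alpha(\theta)=1$ if $\Lambda_\theta=\infty$.

Suppose that $\Lambda_\theta<\infty$. Fix $K>32\Lambda_\theta$, and put $\alpha=K/(K+\log(3/2))$. For large $R$, take $j=\lfloor\log R/(K+\log(3/2))\rfloor$. Both $Q_j$ and $(2/3)^jR$ are $O(R^\alpha)$, so \eqref{eq:upper} gives $\log\gamma_{G_\theta}(R)=O(R^\alpha\log R)$. Letting $K$ decrease to $32\Lambda_\theta$ completes the proof of Theorem~\ref{main:growth}.\qed

\subsection{Typical and exceptional angles}
We prove Corollary~\ref{cor:metric}. For almost every $\theta$, the sequence $n^{-1}\log q_n$ converges to $\Lambda_\theta=\pi^2/(12\log2)$ \cite{Lev36}. The upper bound in part~(3) is then $0.9894\ldots$. For $Q_{j-1}<R\leq Q_j$, we have $j\sim\log R/(32\Lambda_\theta)$. Proposition~\ref{prop:lower} gives the lower bound for all large $R$, since $1-\log11/(32\Lambda_\theta)=0.9368\ldots$.

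For $\mu>1$, the set of angles with $c_n\geq2^{\mu^n}$ for all $n$ has Hausdorff dimension $1/(1+\mu)$. So does the set where this inequality holds infinitely often \cite{Luc97,FWLT97}. For $\mu=11^{1/32}$, all angles in the first set give exponential growth, by part~(2). Conversely, part~(1) shows that every angle giving exponential growth belongs to the second set whenever $1<\mu<(3/2)^{1/32}$, since otherwise $\log q_n=O(\mu^n)$. The dimension therefore lies between $1/(1+11^{1/32})>0.481$ and $1/(1+(3/2)^{1/32})<0.497$.\qed

\section{A fragmentation of intermediate growth for every angle}\label{sec:uniform}
We prove Theorem~\ref{main:uniform} by constructing a coloring for $s=b$. We fragment $b$ because the construction needs a choice between two fixed points.

\subsection{The coloring}
We proceed by steps, starting from an index $n$ with $q_n>200$. Each step leads from its initial index $n$ to the initial index $n'$ of the next step.

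If $c_{n+1},\ldots,c_{n+20}<1000$, then put $n'=n+20$ and color the standard pieces for $(\theta/2,q_{n'})$. We call this a step of the \emph{first kind}.

Otherwise, we make a step of the \emph{second kind}. Let $\nu\geq n$ be the least index with $c_{\nu+1}\geq1000$, and put $n'=\nu+1$, $q=q_\nu$, $Q=q_{\nu+1}$ and $\beta=\beta_\nu$. One of $p_\nu$ and $p_\nu+q$ is odd. Hence, we can choose $\zeta\in\Fix(b)$ within $\beta/(2q)$ of an odd multiple of $1/(2q)$. By (A1) and (A2), there is $t_0\in[4\beta,12\beta]$ such that $\zeta+t_0\in\Gamma$ has height less than $Q$. Let $m$ be the largest integer with $t_0+m\beta\leq1/(2q)-4\beta$. Then $Q/(3q)\leq m<Q/q$. For $1\leq d\leq m$, the \emph{cell} $P_d$ is the pair of arcs
\[
 P_d=\{\zeta+t:\ t_0+(d-1)\beta\leq|t|\leq t_0+d\beta\}.
\]
Give it the color $\chi(d)$, the exponent of $2$ in $d$ reduced modulo $3$. This is the sequence that labels the orbital graphs of the Grigorchuk group (see \cite[Example~3.3]{Nek18}).

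In a step of either kind, the new arcs have endpoints of height at most $2q_{n'}$. Their distances from $\Fix(b)$ lie between $2/q_{n'}$ and $1/(2q_n)$. Arcs from different steps are therefore disjoint, and we obtain a coloring $\kappa$. Put $\widetilde G_\theta=G(\kappa)$. Every step uses all three colors, and one of the two fixed points is used infinitely often. By Subsection~\ref{subsec:frag}, the group is infinite and periodic.

\subsection{Contraction within a large partial quotient}
Lemma~\ref{lem:standard} applies to every step of the first kind. The next lemma treats the others.

\begin{lemma}\label{lem:cells}
In a step of the second kind, let $M$ be a power of $2$ with $1\leq M\leq m/100$, and put $L=201Mq$. Then $T(L,R)\leq\frac23T(Mq,R)$, and there is an $(L,N)$-marking with $N$ absolute.
\end{lemma}
\begin{proof}
Let $\kappa_0$ be the coloring given by the earlier steps, and put $J=[t_0,t_0+m\beta]$. The endpoints of the earlier arcs have height at most $2q$, so they lie within $2\beta$ of $q^{-1}\Z$. By the choice of $\zeta$, the function $\kappa_0$ is constant within $t_0+m\beta$ of each point $\zeta+i/q$. The arcs of later steps lie within $1/(2Q)<\beta$ of $\zeta$ or $\zeta+1/2$, whereas the arcs $\zeta+i/q\pm J$ are at distance at least $4\beta$ from $\zeta+(2q)^{-1}\Z$. Consequently,
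\[
 \kappa(\zeta+i/q+t)=\kappa_0(\zeta+i/q)\qquad(|t|\in J,\quad q\nmid i).
\]
By $b$-invariance, the word $B=(\kappa_0(\zeta+kp_\nu/q))_{0<k<q}$ is a palindrome.

Define the \emph{residue} of $x$ to be $x-\zeta$ modulo $1/q$. Each application of the rotation moves it by $\beta/q$ in a fixed direction. As long as it stays in $J$, or in $-J$, the orbit visits a cell once in every $q$ steps. The numbers of these cells are consecutive. Up to reversal, the sequence of colors is then
\begin{equation}\label{eq:pattern}
 \cdots B\,\chi(d-1)\,B\,\chi(d)\,B\,\chi(d+1)\,B\cdots.
\end{equation}
The complement of $J\cup(-J)$ modulo $1/q$ consists of two gaps, each of length at most $24\beta$.

A segment of length $L$ contains $100Mq$ consecutive $b$-edges. Along them, the residue moves by less than $100M\beta\leq m\beta$, so it meets at most one gap. The segment thus contains a portion of \eqref{eq:pattern} with at least $30M$ consecutive cells. For each $e\in\{1,2,4\}$, choose $d\equiv eM\pmod{8M}$ such that the cells $d-M,\ldots,d+M$ lie in this portion. The three colors $\chi(d)$ are distinct, and $\chi(d\pm i)=\chi(i)$ for $0<i<M$. Since $B$ is a palindrome, we obtain copies of $Ze_0Z^{-1}$, $Ze_1Z^{-1}$ and $Ze_2Z^{-1}$, with a common $Z$ of length $2Mq-1$. Lemma~\ref{lem:contraction} gives the inequality.

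Mark the vertices in the cells $P_d$ with $M\mid d$. We have just seen that every segment of length $L$ contains a marked vertex. If $M\mid d$ and $400M<d<m-400M$, then a ball of radius $3L$ with center in $P_d$ lies within \eqref{eq:pattern}. Up to boundedly many choices, it is determined by the colors $\chi(d+iM)$, $|i|\leq400$. These values of $d$ together give boundedly many classes. There are at most $802$ other multiples of $M$. To the arcs of each of their cells, we apply Lemma~\ref{lem:types}, using $\beta<1/Q$ and $3L<12Q$.
\end{proof}

\subsection{Proof of Theorem~\ref{main:uniform}}
Call a length \emph{good} if it equals $4q_{n'}$ for a step of the first kind, or is one of the lengths $L$ in Lemma~\ref{lem:cells}. In a step of the first kind, $q_{n'}\leq1000^{20}q_n$. In a step of the second kind, $q\leq1000^{20}q_n$, and the good lengths increase by factors of $2$ from $201q$ to a number between $Q/3$ and $3Q$. By Lemmas~\ref{lem:standard} and~\ref{lem:cells}, there is thus an absolute integer $K\geq2$ with the following properties. For all large $L$, the interval $[L,KL]$ contains a good length. Every good length $L$ has an $(L,K)$-marking and satisfies $T(L,R)\leq\frac23T(L/K,R)$.

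Choosing a good length in $[KL,K^2L]$ gives $T(K^2L,R)\leq\frac23T(L,R)$ for all large $L$. By iteration,
\[
 T(L,R)\leq CRL^{-\sigma},\qquad\sigma=\frac{\log(3/2)}{2\log K}.
\]
Apply Proposition~\ref{prop:table} with a good length between $R^{1/(1+\sigma)}$ and $KR^{1/(1+\sigma)}$. For large $R$, we obtain
\[
 \log\gamma_{\widetilde G_\theta}(R)\leq CR^{1/(1+\sigma)}\log R.
\]
The theorem follows with any fixed $\alpha_0\in(1/(1+\sigma),1)$.\qed

\subsection{Open question}
Put $\mu(\theta)=\liminf(\log q_n)^{32/n}$. By Theorem~\ref{main:growth}, the growth of $G_\theta$ is intermediate for $\mu(\theta)<3/2$ and exponential for $\mu(\theta)>11$. We do not know whether a single critical value separates the two cases, or whether the transition also depends on the positions of the large partial quotients.

\end{document}
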